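# A complete system of analytic invariants for doubly-resonant saddle-node vector fields in $(\mathbb C^3,0)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study germs of vector fields with eigenvalues $(0,-\lambda,\lambda)$ which come from irregular two-dimensional differential systems. Their analytic classification was known for div-integrable germs whose residue has positive real part, a class of infinite codimension. We treat all germs which are not div-integrable, with no condition on the residue, and prove that the formal normal form and a pair of Stokes diffeomorphisms form a complete system of analytic invariants. The Stokes diffeomorphisms come from a summable normalization on thin conical domains. These domains do not cover a neighborhood of the origin, but they suffice to detect convergence.

*Keywords:* resonant singularity, irregular singularity, analytic classification, Stokes phenomenon, summability.

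## 1. Introduction

A **doubly-resonant saddle-node** is a germ of holomorphic vector field which reads, in suitable coordinates $(x,\mathbf y)=(x,y_1,y_2)$,
$$Y=x^2\partial_x+\big(-\lambda y_1+F_1(x,\mathbf y)\big)\partial_{y_1}+\big(\lambda y_2+F_2(x,\mathbf y)\big)\partial_{y_2},\tag{1.1}$$
with $\lambda\neq0$ and $F_1,F_2$ of order at least two. It describes the irregular system $x^2y_1'=-\lambda y_1+F_1$, $x^2y_2'=\lambda y_2+F_2$. Two problems lead to these germs.

1. They occur among the final models of the resolution of singularities in dimension three [MP13]. The resonant models of dimension two were classified by Martinet and Ramis [MR82, MR83], and Stolovitch treated one resonance in any dimension [Sto96]. Here there are two independent resonances.
2. For generic parameters they describe the irregular singularity at infinity of the Painlevé equations I–V [Yos85].

Shimomura [Shi83] and Stolovitch [Sto96] obtained sectorial normalizations when $Y_{|\{x=0\}}$ is linear. Yoshida [Yos84, Yos85] reached the Painlevé case on thin domains $|y_1y_2|<\nu|x|$. Such domains do not cover a neighborhood of the origin, which is pointed out in [Bit2] as an obstacle to classification. Bittmann gave the formal classification [Bit1]. He then obtained a normalization on products of a sector and a polydisc [Bit2], and the moduli space [Bit3], under two assumptions: the residue has positive real part, and $Y$ is *div-integrable*, meaning that $Y_{|\{x=0\}}$ is orbitally linearizable. Klimeš treated Hamiltonian systems and their confluence [Kli18].

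Div-integrability imposes infinitely many conditions, so these results leave the generic germ untouched. Écalle's theory [Eca85] attaches holomorphic invariants to resonant vector fields in great generality, but we know of no proof that they are complete for (1.1).

### 1.1. Scope of the paper

We give a complete system of analytic invariants for every doubly-resonant saddle-node, except the div-integrable ones whose residue has non-positive real part. No arithmetic condition is needed.

The proof rests on two facts. First, each of these germs has a thin cone from which the leaves can be followed to the origin. Depending on the residue, the cone lies along the center manifold or around a surface transverse to it. Second, a formal conjugacy whose sums agree on such a cone converges in a full neighborhood of the origin.

Our asymptotic paths are of the kind used in [Bit2], following Teyssier [Tey04]. Working near an attracting direction of the leading part is an idea of Écalle and Hakim (see [AR11]). The convergence criterion is a form of Hartogs' theorem on series of homogeneous polynomials.

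We do not solve the inverse problem: the set of values taken by the invariants is not described here.

### 1.2. Definitions and main results

After dividing $Y$ by $\lambda$ and rescaling $x$, we assume that $\lambda=1$. We use the following notation.

- $v=y_1y_2$, $\ \mathcal C=-y_1\partial_{y_1}+y_2\partial_{y_2}$ and $\mathcal R=y_1\partial_{y_1}+y_2\partial_{y_2}$.
- $\Lambda_c(x,\mathbf y)=(x,y_1/c,cy_2)$ for $c\in\mathbb C^*$.
- A map is **fibered** if it preserves the coordinate $x$.
- $S_\pm(r)=\{0<|x|<r,\ |\arg(\pm x/i)|<3\pi/4\}$.

**Definition 1.1.** A **marking** of $Y$ is a formal fibered diffeomorphism $\hat\Phi$, tangent to the identity, such that
$$\hat\Phi_*Y=\hat N=x^2\partial_x+\hat g\,\mathcal C+\hat s\,\mathcal R,\qquad \hat g,\hat s\in\mathbb C[[x,v]].$$
We call $\hat N$ the associated **normal form**. The **residue** of $Y$ is $a=2\partial_x\hat s(0,0)$.

Markings exist by the Poincaré–Dulac theorem, and $\hat g(0,0)=1$, $\hat s(0,0)=0$. For most residues there is a preferred one.

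**Theorem 1.2** ([Bit1]). *If $a\notin\mathbb Q_{\le0}$, there is a unique marking for which each of $\hat g,\hat s$ is the sum of a multiple of $x$ and a series in $v$.*

The germ $Y$ is div-integrable exactly when $\hat s(0,v)=0$ (see [Bit2]).

**Definition 1.3.** We call $Y$ **admissible** in either of the following cases.

- $Y$ is not div-integrable. We then write $2\hat s(0,v)=bv^k+\cdots$ with $b\ne0$.
- $Y$ is div-integrable and $\Re a>0$. We then set $b=0$, and $k$ is the least integer with $k\Re a>1$.

The generic case is $b\neq0$, $k=1$. We put
$$\alpha=ka-1,\qquad u=kb\,v^k/x,\qquad (x,\mathbf y)=(t^{2k},t\eta),$$
so that $u=kb(\eta_1\eta_2)^k$. Let $U(\delta,\theta)$ be the non-empty open set of $\eta\in\mathbb C^2$ defined by
$$\begin{cases}|u|<\delta&\text{if }\Re\alpha\ge0,\ \alpha\ne0,\\ |u+\alpha|<\delta&\text{if }\Re\alpha<0,\\ 0<|u|<\delta,\ |\arg u|<\theta&\text{if }\alpha=0.\end{cases}\tag{1.2}$$
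We set $U=U(\delta,\pi/8)$, where $\delta>0$ is small and depends only on $a$ and $k$. For $K\subset\mathbb C^2$ and a sector $S$, let
$$\Omega(K,S)=\{(t^{2k},t\eta):\eta\in K,\ t^{2k}\in S\}.$$
A **conical diffeomorphism** over $S_\pm$ is a fibered holomorphic map which, for every compact $K\subset U$, is defined near some $\Omega(K,S_\pm(r))$ and is equal there to $\mathrm{Id}+O(t^2)$. We regard these maps as germs as $r\to0$.

**Theorem 1.4.** *Let $Y$ be admissible, with marking $\hat\Phi$ and normal form $\hat N$. There is an integer $m$, depending only on $a$ and $k$, such that the following holds for the $m$-jet $M$ of $\hat N$.*

1. *There are conical diffeomorphisms $\Phi_\pm$ over $S_\pm$, canonically attached to $(Y,\hat\Phi)$, which conjugate $Y$ to the polynomial vector field $M$.*
2. *The maps $\Phi_\pm(t^{2k},t\eta)$ are the $2k$-sums of a single formal series in $t$, with coefficients holomorphic in $U$.*

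Summability of level $2k$ in $t$ corresponds to level $1$ in $x$.

**Definition 1.5.** The map $\mathrm{St}=\Phi_+\circ\Phi_-^{-1}$ is defined over the two components of $S_+\cap S_-$. Its two restrictions are the **Stokes diffeomorphisms** of $(Y,\hat\Phi)$. They are isotropies of $M$.

Our main result is the following.

**Theorem 1.6.** *Let $(Y,\hat\Phi)$ and $(Y',\hat\Phi')$ be admissible marked germs with the same normal form. The formal conjugacy $\hat\varphi=\hat\Phi'^{-1}\circ\hat\Phi$ is $2k$-summable in $t$ on the cone, with sums $\Phi_\pm'^{-1}\circ\Phi_\pm$. It converges in a full neighborhood of the origin of $\mathbb C^3$ if and only if $\mathrm{St}=\mathrm{St}'$.*

**Corollary 1.7.** *Let $Y$ and $Y'$ be admissible.*

1. *They are conjugate by an analytic fibered diffeomorphism tangent to the identity if and only if they have markings with $\hat N=\hat N'$ and $\mathrm{St}=\mathrm{St}'$. If $a\notin\mathbb Q_{\le0}$, it suffices to test the markings of Theorem 1.2.*
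2. *They are conjugate by an analytic fibered diffeomorphism if and only if item 1 applies to $D_*Y$ and $Y'$ for some $D=\mathrm{diag}(1,d_1,d_2)$. The invariants of $D_*Y$ are $D_*\hat N$ and $D\circ\mathrm{St}\circ D^{-1}$.*
3. *$Y$ has a convergent marking if and only if $\mathrm{St}=\mathrm{Id}$.*

The same invariants classify the vector fields under arbitrary changes of coordinates, and also the foliations. Put $\iota(x,y_1,y_2)=(-x,y_2,y_1)$.

**Proposition 1.8.** *Suppose that $Y$ is not div-integrable and that $ka\ne2$. If $Y$ is analytically conjugate to $Y'$, then it is so by a fibered map. If $Y$ is analytically orbitally equivalent to $Y'$, then it is conjugate by an analytic fibered map to $Y'$ or to $-\iota_*Y'$.*

**Remark 1.9.** Some restriction on div-integrable germs is unavoidable. Choose an irrational $a<0$ and positive integers $p_j,q_j$, with $q_j$ strictly increasing, such that $|p_j+aq_j|<1/(p_j+q_j)!$. Consider
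$$Y=x^2\partial_x+\Big(1+x\sum x^{p_j}v^{q_j}\Big)\mathcal C+\tfrac a2x\,\mathcal R.$$
The marking of Theorem 1.2 is $\Lambda_{\exp(-\chi)}$, with $\chi=\sum x^{p_j}v^{q_j}/(p_j+aq_j)$, and the normal form is polynomial. Each Taylor coefficient of this marking in $\mathbf y$ is a polynomial in $x$, so there is no Stokes phenomenon. Nevertheless the marking diverges.

### 1.3. Painlevé equations and their perturbations

The Painlevé singularities are div-integrable with residue $1$ [Bit2]. A generic small perturbation of them within the class (1.1) has $b\neq0$, $k=1$ and $a$ close to $1$, so [Bit2, Bit3] no longer apply. Such perturbations fall into all three cases of (1.2). The cone lies along the center manifold when $\Re a\ge1$, and around the surface $bv=(1-a)x$ when $\Re a<1$. Theorem 1.6 covers all of them.

### 1.4. Outline of the paper

Section 2 contains the background and the convergence criterion. In Section 3 we construct asymptotic paths in the cone. Section 4 gives the maps $\Phi_\pm$, and Section 5 their summability. In Section 6 we prove the classification results and compute the invariants of a family of examples.

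## 2. Background

### 2.1. Conical diffeomorphisms and summability

In the variable $\eta$, a conical diffeomorphism reads $\eta\mapsto\eta+O(t)$. By Cauchy's estimates it is $C^1$-close to the identity on compact subsets of $U$. Hence conical diffeomorphisms over a given sector form a group. This group contains the analytic fibered diffeomorphisms tangent to the identity.

We use the Ramis–Sibuya theorem in the following form.

**Theorem 2.1** ([RS89, Bal00]). *Let finitely many open sectors cover a punctured disc. Let $f_j$ be bounded holomorphic functions on these sectors, with values in a Banach space. Suppose that $f_i-f_j=O(\exp(-c|t|^{-\kappa}))$ on the overlaps, with $c>0$. Then the $f_j$ have a common Gevrey asymptotic expansion of order $1/\kappa$. If the openings exceed $\pi/\kappa$, this expansion is $\kappa$-summable in the bisecting directions, with sums $f_j$.*

### 2.2. A convergence criterion

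**Lemma 2.2.** *Let $\hat f\in\mathbb C[[x,\mathbf y]]$ and let $\Delta\subset\mathbb C^2$ be a polydisc, with arbitrary center. Suppose that $\hat f(t^{2k},t\eta)$ is the asymptotic expansion, as $t\to0$, of a bounded holomorphic function $f$ on $\{0<|t|<r\}\times\Delta$. Then $\hat f$ converges, with bounds depending only on $k,r,\Delta$ and $\sup|f|$.*

*Proof.* Write $\hat f(t^{2k},t\eta)=\sum Q_j(\eta)t^j$, where $Q_j$ is a polynomial of degree at most $j$. The function $f$ extends holomorphically to $t=0$, and this series is its Taylor series. Hence $|Q_j|\le Ar^{-j}$ on $\Delta$, with $A=\sup|f|$.

Let $\eta^0$ be the center of $\Delta$, and let $\varrho\le1$ be at most its radii. The coefficients of $Q_j$ in powers of $\eta-\eta^0$ are bounded by $A(r\varrho)^{-j}$. On the unit polydisc we therefore have
$$|Q_j|\le A(j+1)^2(r\varrho)^{-j}(1+|\eta^0|)^j.$$
The coefficient of $x^l\mathbf y^{\mathbf i}$ in $\hat f$ is that of $\eta^{\mathbf i}$ in $Q_j$, for $j=2kl+|\mathbf i|\le2k(l+|\mathbf i|)$. These coefficients thus grow at most geometrically. ∎

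## 3. Asymptotic paths

Let $M=x^2\partial_x+g\,\mathcal C+s\,\mathcal R$ be any jet of $\hat N$ of order at least $2k+1$. The polynomial $2s-ax-bv^k$ belongs to the ideal $(x^2,xv,v^{k+1})$. Thus, wherever $v/t^2$ is bounded,
$$g=1+O(t^2),\qquad \frac{2ks}{x}=1+\alpha+u+\varepsilon,\qquad \frac{\partial_v(2sv)}x=a+\frac{k+1}ku+O(t^2),\tag{3.1}$$
with $\varepsilon=O(t^2)$. We write $X=1/x$. The symbol $o(1)$ denotes a quantity which tends uniformly to $0$ with the radius $r$ of the sectors.

### 3.1. Domain of stability

We follow the real trajectories of $Z_\pm=\pm iM/g$.

**Proposition 3.1.** *There are $\delta^*>0$ and $C_0\geq 1$, depending only on $a$ and $k$, with the following property. Put $U^*=U(\delta^*,\pi/4)$. Let $B>0$ and let $r$ be small enough. If $p\in\Omega(U^*\cap\{|\eta|<B\},S_\pm(r))$, then the trajectory $p(\tau)$ of $Z_\pm$ issued from $p$ exists for all $\tau\ge0$. With $\rho=\rho(\tau)=\tau+|X(0)|$, it satisfies*
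$$\rho/4\le|X|\le2\rho,\qquad|\eta|\le C_0B,\qquad|u|\le C_0.$$

*Proof.* The index $0$ denotes initial values. We work on the largest time interval on which $|\eta|\le2C_0B$ and $|x|\le5|x_0|$, and show that both inequalities improve. The constant $C_0$ is chosen at the end, independently of $B$ and $M$.

For small $r$ we have $|1/g-1|\le1/10$ on this interval. Moreover $(\pm iX)'=1/g$ and $|\arg(\pm iX_0)|<3\pi/4$, so that
$$|\pm iX_0+\tau|\ge\rho\cos(3\pi/8)>0.38\,\rho.$$
It follows that $\rho/4\le|X|\le2\rho$ and $|\arg(\pm iX)|<\pi$. Hence $\sigma=\log(X/X_0)$ satisfies, with absolute constants,
$$\sigma=\log(\rho/\rho_0)+O(1),\qquad|d\sigma|\le5\,d\tau/\rho.\tag{3.2}$$
Since $\varepsilon=O(\rho^{-1/k})$, we get $\int|\varepsilon||d\sigma|=o(1)$.

The term $\pm i\mathcal C$ of $Z_\pm$ only rotates $y_1$ and $y_2$, in opposite directions. Using $\pm i\,d\tau/g=-d\sigma/x$ and (3.1), we obtain
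$$|\eta_j|=|\eta_{0,j}|\,|E|^{1/2k},\qquad u=u_0E,\qquad E=\exp\Big(-\int(\alpha+u+\varepsilon)\,d\sigma\Big),\tag{3.3}$$
where integrals are taken along the path, from its starting point. This is a Bernoulli equation for $E$, whose solution is
$$\frac1E=\frac1{E_*}\Big(1+u_0\int E_*\,d\sigma\Big),\qquad E_*=\exp\Big(-\int(\alpha+\varepsilon)\,d\sigma\Big)=e^{-\alpha\sigma}(1+o(1)).\tag{3.4}$$
We also have
$$\alpha\int E_*\,d\sigma=1-E_*-\int\varepsilon E_*\,d\sigma.\tag{3.5}$$
We now bound $E$ in the three cases of (1.2).

- *$\Re\alpha\ge0$ and $\alpha\ne0$.* By (3.2), $E_*$ is bounded. By (3.5), so is $\int E_*d\sigma$. For small $\delta^*$, (3.4) gives $|E|\le2|E_*|$.

- *$\Re\alpha<0$.* Formulas (3.4) and (3.5) give
$$\frac1E=1+\Big(1+\frac{u_0}\alpha\Big)\Big(\frac1{E_*}-1\Big)-\frac{u_0}{\alpha E_*}\int\varepsilon E_*\,d\sigma.$$
By (3.2), the quotient $E_*(\tau')/E_*(\tau)$ is bounded for $\tau'\le\tau$. Hence $1/E=1+O(|u_0+\alpha|)+o(1)$, and $|E|\le2$ for small $\delta^*$.

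- *$\alpha=0$.* Here $E_*=1+o(1)$ and $\int E_*d\sigma=(1+o(1))\log(\rho/\rho_0)+O(1)$. Since $|\arg u_0|<\pi/4$, the real part of $1+u_0\int E_*d\sigma$ is at least $1/2$ for small $\delta^*$. Hence $|E|\le3$.

In every case $|E|$ has a bound depending only on $\alpha$. By (3.3), a suitable $C_0$ gives the stated inequalities. They improve those defining the interval, which is therefore $[0,+\infty[$. ∎

The next lemma fixes $\delta$. It is used only in Section 5.

**Lemma 3.2.** *Let $\delta$ be small enough with respect to $\delta^*$, let $K\subset U$ be compact, and let $p=(t_0^{2k},t_0\eta_0)$ with $\eta_0\in K$ and $t_0$ small. Let $P(\sigma)$, $\sigma\ge-1$, be the trajectory of $x^2\partial_x+s\mathcal R$ through $p$ which lies above the ray $x=x_0e^{-\sigma}$. Along it, $\eta$ is bounded and $|u|\le C_0$. Moreover $\eta$ lies in $U^*$, at distance at least $c_K(2+\sigma)^{-1/2k}$ from its boundary, with $c_K>0$.*

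*Proof.* The computations (3.3)–(3.5) and the same continuity argument apply, with $\sigma$ real. In the first case $|u|=O(\delta)$, and in the second $|u+\alpha|=O(\delta)+o(1)$. In both cases the distance to $\partial U^*$ is bounded below.

In the third case $1/u=(1/u_0+\sigma)(1+o(1))$. Hence $|u|<\delta^*/2$, $|\arg u|<\pi/6$ and $|\eta_j|\ge c(2+\sigma)^{-1/2k}$. Multiplying the $\eta_j$ by numbers in a fixed small neighborhood of $1$ keeps $\eta$ in $U^*$. ∎

### 3.2. The linearized equation

By (3.1) there is a positive integer $L$, depending only on $a$ and $k$, such that
$$|s|+|\partial_v(2sv)|\le L|x|/5\tag{3.6}$$
whenever $|u|\le C_0+1$, $v/t^2$ is bounded and $t$ is small.

Let $F_M$ be the $\mathbf y$-component of $M$. Along a trajectory $p(\tau)$ of Proposition 3.1, consider the linear equation
$$h'=A(\tau)h,\qquad A=\pm\tfrac ig\,\partial_{\mathbf y}F_M.$$
Let $\Pi(\tau,\tau')$ be its resolvent, which sends $h(\tau')$ to $h(\tau)$. We write $\rho'=\rho(\tau')$.

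**Lemma 3.3.** *For $\tau\le\tau'$ we have $\|\Pi(\tau,\tau')\|\le\rho'(\rho'/\rho)^L$.*

*Proof.* Regard $\mathcal C$ as the matrix $\mathrm{diag}(-1,1)$, and put $\mu=y_2h_1+y_1h_2$. A direct computation gives
$$\mu'=\pm\tfrac ig\,\partial_v(2sv)\,\mu,\qquad h'=\pm i\,\mathcal Ch\pm\tfrac ig\big(sh+\mu\,(\partial_vg\,\mathcal C\mathbf y+\partial_vs\,\mathbf y)\big).$$
The term $\pm i\mathcal Ch$ preserves the Hermitian norm. Since $|x/g|\le5/\rho$ and $\mathbf y$ is small, (3.6) gives
$$|\mu'|\le\frac L\rho|\mu|,\qquad\Big|\frac{d|h|}{d\tau}\Big|\le\frac L\rho|h|+|\mu|,\qquad|\mu|\le|h|.$$
We apply Gronwall's lemma backwards from $\tau'$, first to $\mu$ and then to $h$. This yields
$$|h(\tau)|\le(1+\tau'-\tau)(\rho'/\rho)^L|h(\tau')|.$$
Finally $1+\tau'-\tau\le\rho'$. ∎

## 4. Sectorial analytic normalization

From now on
$$\nu=L+3,\qquad n=L+6,\qquad m=2kn,$$
and $M$ is the $m$-jet of $\hat N$. We call a germ (1.1) **prepared** if its $m$-jet is $M$.

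**Definition 4.1.** Let $Y$ be prepared, and let $p(\tau)$ be a trajectory of Proposition 3.1. A **shadow** of $p(\tau)$ is a solution $q(\tau)=p(\tau)+(0,h(\tau))$ of
$$q'=\pm i\,Y(q)/g(p(\tau))$$
such that $h=O(\rho^{-\nu})$ as $\tau\to+\infty$.

**Proposition 4.2.** *Let $Y$ be prepared, let $B>0$, and let $r$ be small enough.*

1. *For $p\in\Omega(U^*\cap\{|\eta|<B\},S_\pm(r))$, the trajectory $p(\tau)$ has a unique shadow $q(\tau)$. It is defined for all $\tau\ge0$.*
2. *The map $H_\pm:p\mapsto q(0)$ is fibered and holomorphic. It conjugates $M$ to $Y$, and $H_\pm=\mathrm{Id}+O(|x|^{n-2})$.*
3. *If two prepared germs have the same $\ell$-jet, with $\ell\ge m$, then their maps $H_\pm$ differ by $O(|x|^{\ell/2k-2})$.*

*Proof.* The equation of a shadow is $h'=A(\tau)h+G(\tau,h)$, where
$$G(\tau,h)=\pm\tfrac ig\big[F_Y(x,\mathbf y+h)-F_M(x,\mathbf y)-\partial_{\mathbf y}F_M(x,\mathbf y)h\big]$$
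and $(x,\mathbf y)=p(\tau)$. We have $|p(\tau)|=O(\rho^{-1/2k})$, and $F_Y-F_M$ has order greater than $2kn$. Hence, for $|h|,|\tilde h|\le\rho^{-\nu}$,
$$|G(\tau,0)|\le C\rho^{-n},\qquad|G(\tau,h)-G(\tau,\tilde h)|\le C\rho^{-\nu}|h-\tilde h|.\tag{4.1}$$
Lemma 3.3 gives, for every $\gamma\ge\nu$,
$$\int_\tau^\infty\|\Pi(\tau,\tau')\|\,\rho'^{-\gamma}\,d\tau'\le\rho^{2-\gamma}.\tag{4.2}$$
It also shows that $\Pi(\tau,\tau')h(\tau')\to0$ as $\tau'\to\infty$ when $h=O(\rho^{-\nu})$. Thus shadows correspond to the solutions $h=O(\rho^{-\nu})$ of
$$h(\tau)=Th(\tau):=-\int_\tau^\infty\Pi(\tau,\tau')\,G(\tau',h(\tau'))\,d\tau'.$$

(1) Use the norm $\sup\rho^\nu|h|$. By (4.1) and (4.2), $T0$ has norm $O(\rho_0^{-1})$, and $T$ has Lipschitz constant $O(\rho_0^{2-\nu})$ on the unit ball. For small $r$ it is therefore a contraction of this ball. The same estimate on $[\tau_1,\infty[$, with $\tau_1$ large, shows that any two shadows coincide.

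(2) The fixed point satisfies $|h|\le C\rho^{2-n}+C\rho^{2-2\nu}=O(\rho^{2-n})$. The iterates $T^j0$ depend holomorphically on $p$ and converge locally uniformly, so $H_\pm$ is holomorphic.

By uniqueness of shadows, $H_\pm(p(\tau))=q(\tau)$ for small $\tau\ge0$. Differentiating at $\tau=0$ gives $\mathrm DH_\pm\cdot M=Y\circ H_\pm$.

(3) Let $d$ be the difference of the two fixed points. The two integrands $G$, evaluated at their respective fixed points, differ by $O(\rho^{-\nu}|d|+\rho^{-\ell/2k})$. If $d=O(\rho^{-\gamma})$ with $\gamma\ge\nu$, then (4.2) gives
$$d=O(\rho^{2-\nu-\gamma}+\rho^{2-\ell/2k}).$$
Since $\nu\ge3$, finitely many repetitions yield $d=O(\rho^{2-\ell/2k})$. ∎

In particular $H_\pm$ is a conical diffeomorphism. Cauchy's estimates on balls of radius $|t|^2$ in the fibers give slightly more. Over $S_+\cap S_-$, the map $H_+^{-1}\circ H_-$ is defined at every point where $\eta\in U^*$ is bounded and at distance at least $|t|$ from $\partial U^*$. There it satisfies
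$$H_+^{-1}\circ H_-=\mathrm{Id}+O(|x|^{n-2}).\tag{4.3}$$

*Proof of Theorem 1.4(1).* Let $\Phi_m$ be the $m$-jet of $\hat\Phi$. It is a polynomial fibered map, and $(\Phi_m)_*Y$ is prepared. With the maps $H_\pm$ of this prepared germ, we set
$$\Phi_\pm=H_\pm^{-1}\circ\Phi_m,\qquad\text{so that}\qquad\mathrm{St}=H_+^{-1}\circ H_-.$$
By uniqueness of shadows, these germs depend only on $(Y,\hat\Phi)$. ∎

**Remark 4.3.** Let $D=\mathrm{diag}(1,d_1,d_2)$. Then $D\hat\Phi D^{-1}$ is a marking of $D_*Y$, with normal form $D_*\hat N$. The map $D$ carries the functions $u$ and $g$, the cones and the shadows of $Y$ to those of $D_*Y$. Hence the Stokes diffeomorphisms of $D_*Y$ are $D\circ\mathrm{St}\circ D^{-1}$.

## 5. Summability

**Proposition 5.1.** *Let $K\subset U$ be compact and let $r$ be small. On $\Omega(K,S_+(r)\cap S_-(r))$,*
$$\mathrm{St}=\mathrm{Id}+O\big(e^{-1/(4|x|)}\big).$$
*Moreover, if $\mathrm{St}$ commutes with $\Lambda_c$ for all $|c|=1$, then $\mathrm{St}=\mathrm{Id}$.*

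*Proof.* We treat the component $|\arg x|<\pi/4$. The other one is obtained by exchanging $c$ and $1/c$. Fix a point $p$ above $x_0$, and let $P(\sigma)=(x(\sigma),\mathbf y(\sigma))$ be the path of Lemma 3.2. The leaf of $M$ through $p$ contains the points $\Lambda_{c(\sigma)}P(\sigma)$, where
$$c(\sigma)=\exp\Big(-\int_0^\sigma gX\,d\sigma'\Big).$$
Since $\Re(gX)\ge|X|/2$, the modulus $|c(\sigma)|$ decreases strictly to $0$, and $|c(-1)|>e^{|X_0|/4}$.

Let $|c|>e^{-|X_0|/4}$, and choose $\sigma>-1$ such that $|c\,c(\sigma)|$ is close to $1$. The leaf through $\Lambda_cp$ contains the point $\Lambda_{c\,c(\sigma)}P(\sigma)$. By Lemma 3.2, (4.3) applies at this point. Hence
$$\mathrm{St}\big(\Lambda_{c\,c(\sigma)}P(\sigma)\big)=\Lambda_{c\,c(\sigma)}\big(x(\sigma),\tilde{\mathbf y}\big),\qquad|\tilde{\mathbf y}-\mathbf y(\sigma)|=O(|x(\sigma)|^{n-2}).$$
Follow the leaf of $M$ through this image point, above the ray, back to the fiber over $x_0$. Then apply $\Lambda_c^{-1}$, and call the result $\Theta(c)$. We check that this is possible, and estimate $\Theta(c)$.

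Along a leaf, $v$ solves the scalar equation $dv/d\sigma=-2sv/x$. Let $v$ be the solution given by $P$, and let $\tilde v$ be the solution equal to $\tilde y_1\tilde y_2$ at $\sigma$. For small $r$ we have $e^{|\sigma|}\le|X(\sigma)|$. By (3.6) and Gronwall's lemma, between $0$ and $\sigma$,
$$|\tilde v-v|=O\big(|x(\sigma)|^{n-2}e^{L|\sigma|}\big)=O(|x(\sigma)|^4).$$
This bound keeps $\tilde v$ in the region where (3.6) holds. The components of $\Theta(c)$ and of $p$ are then given by quadratures:
$$\Theta_j(c)=\tilde y_j\exp\int_0^\sigma\Big[s(x,\tilde v)+(-1)^j\big(g(x,\tilde v)-g(x,v)\big)\Big]\frac{d\sigma'}x,$$
$$y_{0,j}=y_j(\sigma)\exp\int_0^\sigma s(x,v)\frac{d\sigma'}x.$$
The two exponents differ by $O(|x(\sigma)|^3)$. The second exponential is at most $|X(\sigma)|^L$ in modulus. Therefore
$$\Theta(c)-p=O(|x(\sigma)|^3).\tag{5.1}$$

Because $\mathrm{St}$ is a fibered isotropy of $M$, the point $\Theta(c)$ does not change under small variations of $\sigma$. So $\Theta$ is holomorphic in $\{|c|>e^{-|X_0|/4}\}$. By (5.1), $\Theta-p$ is uniformly bounded and tends to $0$ as $c\to\infty$. Schwarz's lemma gives $\Theta(1)-p=O(e^{-|X_0|/4})$. Since $\Theta(1)=\mathrm{St}(p)$, this is the first assertion.

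For $|c|=1$ we have $\Theta(c)=\Lambda_c^{-1}\,\mathrm{St}(\Lambda_cp)$. If $\mathrm{St}$ commutes with these $\Lambda_c$, then $\Theta$ is constant. Hence $\mathrm{St}(p)=\Theta(\infty)=p$. ∎

*Proof of Theorem 1.4(2).* The preimages of $S_\pm$ under $t\mapsto t^{2k}$ are $4k$ sectors of opening $3\pi/4k>\pi/2k$. Since $\Phi_+=\mathrm{St}\circ\Phi_-$, Proposition 5.1 shows that $\Phi_+-\Phi_-=O(\exp(-|t|^{-2k}/4))$ on the overlaps. We apply Theorem 2.1, with values in the bounded holomorphic maps on any relatively compact open subset of $U$. ∎

## 6. Analytic classification

### 6.1. Proof of Theorem 1.6

We replace $Y$ and $Y'$ by their images under the $m$-jets of their markings. Both germs are then prepared, and $\hat\varphi-\mathrm{Id}$ has order greater than $m$. Put
$$\varphi_\pm=\Phi_\pm'^{-1}\circ\Phi_\pm=H_\pm'\circ H_\pm^{-1}.$$
Over $S_+\cap S_-$, the equality $\varphi_+=\varphi_-$ is equivalent to $\mathrm{St}=\mathrm{St}'$.

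*The maps $\varphi_\pm$ are the sums of $\hat\varphi$.* For $\ell\ge m$, let $\varphi_\ell$ be the $\ell$-jet of $\hat\varphi$, and put $Y''=(\varphi_\ell)_*Y$. This germ is prepared and has the same $\ell$-jet as $Y'$.

Let $q(\tau)$ be the shadow of $p(\tau)$ for $Y$. Since $\varphi_\ell(q)-q=O(\rho^{-n})$, the path $\varphi_\ell(q(\tau))$ is the shadow of $p(\tau)$ for $Y''$. So $H_\pm''=\varphi_\ell\circ H_\pm$, and Proposition 4.2(3) gives
$$\varphi_\pm=\varphi_\ell+O(t^{\ell-4k}),$$
uniformly for $\eta$ in compact subsets of $U$. As $\ell$ is arbitrary, $\varphi_\pm$ has the asymptotic expansion $\hat\varphi(t^{2k},t\eta)$.

By Proposition 5.1 and Cauchy's estimates, $\varphi_+-\varphi_-$ is exponentially small of order $2k$ in $t$. Theorem 2.1 gives the summability.

*Necessity.* If $\hat\varphi$ converges, its sum $\varphi$ sends shadows for $Y$ to shadows for $Y'$. Hence $H_\pm'=\varphi\circ H_\pm$, and $\mathrm{St}'=\mathrm{St}$.

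*Sufficiency.* Suppose that $\mathrm{St}=\mathrm{St}'$, and choose a polydisc $\Delta$ relatively compact in $U$. The maps $\varphi_\pm(t^{2k},t\eta)$ agree on the overlaps. They therefore define a bounded holomorphic map on $\{0<|t|<r\}\times\Delta$, with asymptotic expansion $\hat\varphi(t^{2k},t\eta)$. By Lemma 2.2, $\hat\varphi$ converges in a neighborhood of the origin of $\mathbb C^3$. ∎

### 6.2. Proof of Corollary 1.7

(1) Sufficiency is Theorem 1.6. Conversely, let $\varphi$ be an analytic fibered conjugacy tangent to the identity, and let $\hat\Phi'$ be a marking of $Y'$. Then $\hat\Phi'\circ\varphi$ is a marking of $Y$ with the same normal form, and Theorem 1.6 gives $\mathrm{St}=\mathrm{St}'$. If $\hat\Phi'$ is the marking of Theorem 1.2, then so is $\hat\Phi'\circ\varphi$.

(2) The linear part of a fibered conjugacy commutes with $\mathrm{diag}(0,-1,1)$, so it is diagonal. We conclude by item 1 and Remark 4.3.

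(3) The map $\Lambda_c$ preserves $\hat N$. By Theorem 1.6 and Remark 4.3, the series $f_c=\hat\Phi^{-1}\Lambda_c\hat\Phi$ converges if and only if $\Lambda_c$ commutes with $\mathrm{St}$.

Let $\Psi$ be a convergent marking. Then $\hat\Phi\Psi^{-1}$ conjugates two Poincaré–Dulac normal forms, so it preserves their semisimple part $\mathcal C$. Hence $f_c=\Psi^{-1}\Lambda_c\Psi$ converges for every $c$, and $\mathrm{St}=\mathrm{Id}$ by Proposition 5.1.

Conversely, let $\mathrm{St}=\mathrm{Id}$. For $|c|=1$, the series $f_c$ is the expansion of $\Phi_\pm^{-1}\Lambda_c\Phi_\pm$, which is bounded uniformly in $c$. By Lemma 2.2 the $f_c$ converge, with uniform bounds, on a common polydisc. The mean $\Psi$ of $\Lambda_c^{-1}f_c$ over $|c|=1$ is analytic, fibered and tangent to the identity, and $\Psi f_c=\Lambda_c\Psi$. So $\Psi_*Y$ commutes with $\mathcal C$, and $\Psi$ is a marking. ∎

### 6.3. Proof of Proposition 1.8

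Let $\varphi_*Y=VY'$, where $V$ is a unit. Comparing eigenvalues gives $V(0)=\pm1$. Replacing $Y'$ by $-\iota_*Y'$ and $\varphi$ by $\iota\circ\varphi$ if necessary, we assume $V(0)=1$. This replacement is not needed when $\varphi$ is a conjugacy.

The function $\xi=x\circ\varphi$ satisfies $Y(\xi)=(V\circ\varphi)\,\xi^2$. The terms of degree one and two in this equation show that $d\xi(0)=dx$. We claim that $\xi-x$ is divisible by $x^2$.

We work in the formal coordinates given by a marking. Write $\xi=w\cdot(x-\gamma(\mathbf y))$, where $w(0)=1$ and $\gamma$ has order at least two. Then $\hat N(x-\gamma)=\kappa\cdot(x-\gamma)$ for some series $\kappa$. On the invariant surface $x=\gamma$ we have
$$\gamma^2=\hat g\,\mathcal C(\gamma)+\hat s\,\mathcal R(\gamma),\qquad\kappa=-\hat N(\log w).\tag{6.1}$$
Suppose that $\gamma$ contains monomials which are not powers of $v$. By the first equation, those of lowest degree would be annihilated by $\mathcal C$, which is impossible. So $\gamma=\gamma(v)$, and $\gamma^2=2\hat s(\gamma,v)\,v\gamma'(v)$.

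Assume that $\gamma=\gamma_lv^l+\cdots$ with $\gamma_l\ne0$. Then
$$2\hat s(\gamma,v)=\gamma_lv^l/l+\cdots.$$
Comparing with $2\hat s=ax+bv^k+\cdots$, we find that $l\le k$, and that $la=1$ if $l<k$. On the surface,
$$\kappa=2\gamma-2\partial_x\hat s\cdot v\gamma'=(2-la)\gamma_lv^l+\cdots.$$
On the other hand, the powers of $v$ occurring in $\hat N(\log w)$ on the surface have exponent at least $l+1$. By (6.1), $la=2$. This forces $l=k$ and $ka=2$, which is excluded.

Hence $\gamma=0$ and $\kappa=x$. By (6.1), $w(0,\mathbf y)$ is a formal first integral of $\hat N_{|\{x=0\}}$. As above it is a series in $v$, and it is constant because $b\neq0$. This proves the claim.

The function $T=1/\xi-1/x$ is therefore holomorphic at the origin. Put
$$\tilde\varphi(p)=\exp\big(T(p)Y'\big)(\varphi(p)).$$
This is a local diffeomorphism, since $Y'(0)=0$, and it sends leaves of $Y$ to leaves of $Y'$. Since $Y'(1/x)=-1$, we have $x\circ\tilde\varphi=x$. Both vector fields have $x$-component $x^2$, so $\tilde\varphi_*Y=Y'$. ∎

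### 6.4. An example

Let $\Re a_1>0$ and $\Re a>1$, where $a=a_1+a_2$. For $G\in\mathbb C\{v\}$ consider
$$M=x^2\partial_x+(-1+a_1x)y_1\partial_{y_1}+(1+a_2x+v)y_2\partial_{y_2},\qquad Y_G=M-x^mG(v)\,y_1\,\mathcal C.$$
The perturbation has negative weight with respect to $\mathcal C$, and so do all the terms created while removing it. Hence $Y_G$ is prepared and has normal form $M$. It is not div-integrable.

The field $M$ has the first integrals
$$w=\frac{vX^a}{1+vX/(a-1)},\qquad I=\frac{X^{-a_1}e^X}{y_1}.$$
Along the leaves of $Y_G$, the function $w$ is constant and $dI=X^{-m-a_1}G(v)e^X\,dX$. So $\mathrm{St}$ preserves $w$, and adds to $I$ the integral of this form along the leaf from $X=+i\infty$ to $X=-i\infty$.

Over the component $\Re x<0$ the integral vanishes, as one sees by closing the contour to the left. Over the other component, Hankel's formula gives, for $G=v^l$,
$$I\circ\mathrm{St}-I=-2\pi i\sum_{j\ge0}\binom{l+j-1}j\frac{w^{l+j}}{(a-1)^j\,\Gamma\big(m+a_1+al+(a-1)j\big)}.$$
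The coefficient of $w^l$ is not zero, so $G\mapsto\mathrm{St}$ is injective. The germs $Y_G$ thus lie in one formal class, and no two of them are conjugate by an analytic fibered diffeomorphism tangent to the identity.
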